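\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Rainbow matchings via a random bipartition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keevash and Yepremyan proved that a multigraph with edge multiplicities
$o(n)$, properly edge-coloured with $n$ colours that each occur at least
$(1+\eps)n$ times, has a rainbow matching missing only $O_\eps(1)$ colours.
We give a self-contained proof of about one page, by applying the classical
argument for bipartite graphs to a random bipartition. The proof needs no
assumption on multiplicities and gives a better constant.
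\end{abstract}

\maketitle

\section{Introduction}

A \emph{partial transversal} in a Latin square is a set of cells no two of
which have the same row, column or symbol. According to the
Ryser-Brualdi-Stein conjecture, proved for large $n$ by
Montgomery~\cite{montgomery}, one can find $n-1$ such cells in any Latin
square of order $n$. If we view the square as a proper edge-colouring of
$K_{n,n}$, then partial transversals become \emph{rainbow} matchings, that
is, matchings whose edges have distinct colours. Aharoni and
Berger~\cite{ab} proposed that the host graph should matter very little.

\begin{conjecture}[Aharoni and Berger]\label{conj:ab}
If the edges of a bipartite multigraph are properly coloured with $n$
colours, each occurring at least $n+1$ times, then there is a rainbow
matching of size $n$.
\end{conjecture}

Bar\'at, Gy\'arf\'as and S\'ark\"ozy~\cite{bgs} obtained a rainbow matching
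of size at least $n-\sqrt n$ by a short argument going back to
Woolbright~\cite{woolbright}, and Pokrovskiy~\cite{pokrovskiy} proved the
conjecture with $n+o(n)$ in place of $n+1$.

For multigraphs that need not be bipartite, the first asymptotic results
restricted the edge multiplicities. Gao, Ramadurai, Wanless and
Wormald~\cite{grww} reached Pokrovskiy's conclusion for multiplicities up to
$\sqrt n/\log^2 n$. Keevash and Yepremyan~\cite{ky} showed, for
$0<\eps<10^{-3}$, $k=2^{20/\eps}$ and $n>k^2$, that if the multiplicities are
at most $n/k$ and each colour occurs at least $(1+\eps)n$ times, then some
rainbow matching misses at most $k$ colours. The restriction was later
removed by Munh\'a Correia, Pokrovskiy and Sudakov~\cite{cps}, who proved
that for large $n$ no colour need be missed once each occurs at least
$n+20n^{15/16}$ times.

Our purpose is to give a simple proof of the following form of the
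Keevash-Yepremyan theorem.

\begin{theorem}\label{thm:main}
Let $\eps>0$, and let $G$ be a multigraph whose edges are properly coloured
with $n$ colours, each occurring at least $(1+\eps)n$ times. Then $G$ has a
rainbow matching of size at least $n-\eps^{-1}2^{1+1/\eps}$.
\end{theorem}

For $\eps\le 1/2$ we have
$\eps^{-1}2^{1+1/\eps}\le 2^{2/\eps}<2^{20/\eps}$, so this contains the
theorem of~\cite{ky}, without its conditions on $n$ and on multiplicities.

The natural way to enlarge a rainbow matching $M$ is to grow alternating
paths, bringing in one unused colour at a time. This works in bipartite
graphs, but in general an alternating walk may go round an odd cycle and
return along an edge of $M$ that it has already used. Both \cite{ky}
and~\cite{cps} avoid such collisions by building a hierarchy of vertices
that can each be reached in many different ways. We instead remove all odd
cycles at the outset, by keeping only the edges that cross a random
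bipartition. Each unused colour supplies at least $\eps n$ augmenting paths
of bounded average length, and we expect a constant proportion of these to
survive. That is all the bipartite argument requires.

The ingredients are known. The supply of short augmenting paths is the
observation behind the algorithm of Hopcroft and Karp~\cite{hk}. Capturing
such paths by a random bipartition is an idea used by Lotker, Patt-Shamir and
Pettie~\cite{lpp} in distributed algorithms for uncoloured matchings. The
bipartite step is in essence Woolbright's argument, and its formulation for
families of disjoint augmenting paths appears in~\cite[Section~1]{abcz}, as a
consequence of work of Aharoni, Kotlar and Ziv~\cite{akz}. Our contribution
is to combine them, which to our knowledge has not been done before.

We set up notation in Section~\ref{sec:notation}, prove the bipartite step in
Section~\ref{sec:reach}, and deduce Theorem~\ref{thm:main} in
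Section~\ref{sec:count}. The final section compares the argument with earlier
ones.

\section{Notation}\label{sec:notation}

Multigraphs are finite and loopless, and parallel edges count as distinct
edges. Let $G$, $n$ and $\eps$ be as in Theorem~\ref{thm:main}, let $M$ be a
largest rainbow matching in $G$, and let $V_0$ be the set of vertices that it
leaves uncovered. We label the colours missing from $M$ as $1,\dots,d$, so
that $d=n-|M|$, and write $M_i$ for the matching formed by the edges of
colour $i$.

An \emph{augmenting path} is a path between two distinct vertices of $V_0$
whose edges lie alternately outside and inside $M$. For such a path $P$, the
symmetric difference $M\triangle E(P)$ is a matching of size $|M|+1$. We
write $\ell(P)$ for the number of edges of $M$ on $P$. For $1\le i\le d$, let
$\mc P_i$ be the set of components of $M\cup M_i$ that are augmenting paths.
Being components, the members of $\mc P_i$ are vertex-disjoint.

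A \emph{split} is an ordered partition $(A,B)$ of $V(G)$ such that every edge
of $M$ goes between $A$ and $B$. A path \emph{survives} the split if all of
its edges go between $A$ and $B$. Given a split, we let $X_i$ denote the
number of paths in $\mc P_i$ that survive it.

\section{Reachability}\label{sec:reach}

We first show that few paths can survive any one split, since each of them
makes a new vertex reachable from $A\cap V_0$.

\begin{lem}\label{lem:reach}
For every split $(A,B)$ we have $X_1+\dots+X_d\le |M|$.
\end{lem}

\begin{proof}
Delete the edges inside $A$ and inside $B$. Direct the edges of $M$ from $B$
to $A$, and all other remaining edges from $A$ to $B$. Then the edges of any
directed path lie alternately outside and inside $M$.

For $0\le i\le d$, an \emph{$i$-route} is a directed path, possibly of length
zero, that starts in $A\cap V_0$ and along which the colours of the edges
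outside $M$ form a strictly increasing sequence in $\{1,\dots,i\}$. Let $R_i$
be the set of vertices at which some $i$-route ends, so that
\[
A\cap V_0=R_0\sub R_1\sub\dots\sub R_d .
\]
No vertex of $B\cap V_0$ lies in $R_d$. Indeed, a $d$-route to such a vertex
would be an augmenting path whose edges outside $M$ have distinct unused
colours, and would give a rainbow matching larger than $M$.

Now suppose that $P\in\mc P_i$ survives. As $P$ has odd length, it has one
end in each of $A$ and $B$, and so it is a directed path from $A\cap V_0$ to
$B\cap V_0$. Therefore it has an edge $e$ directed from some $u\in R_{i-1}$
to some $v\notin R_{i-1}$. Take an $(i-1)$-route ending at $u$. All of its
vertices lie in $R_{i-1}$, so appending $e$ gives a directed path. If $e$
were in $M$, this path would be an $(i-1)$-route, contrary to
$v\notin R_{i-1}$. Hence $e$ has colour $i$, the path is an $i$-route, and
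$v\in B\cap(R_i\sm R_{i-1})$.

Different paths in $\mc P_i$ are vertex-disjoint, so they give different
vertices $v$. Thus
\[
\sum_{i=1}^d X_i\le\sum_{i=1}^d|B\cap(R_i\sm R_{i-1})|
\le|B\cap R_d|\le|B\sm V_0|=|M|. \qedhere
\]
\end{proof}

\section{Splitting and counting}\label{sec:count}

It remains to compare Lemma~\ref{lem:reach} with the number of paths that
survive a random split.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1\le i\le d$. The components of $M\cup M_i$ are alternating paths and
even cycles (possibly of length two). Those in $\mc P_i$ have one more edge
of $M_i$ than of $M$, and the others have at most as many edges of $M_i$ as
of $M$. Hence
\[
|\mc P_i|\ge|M_i|-|M|\ge\eps n .
\]
By disjointness $\sum_{P\in\mc P_i}\ell(P)\le|M|\le n$, so the average of
$\ell(P)$ over $\mc P_i$ is at most $1/\eps$.

Choose a split by tossing independent fair coins: one for each edge of $M$,
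to decide which of its ends goes in $A$, and one for each vertex of $V_0$, to
decide its side. The sides of the vertices of an augmenting path $P$ are
determined by $\ell(P)+2$ coins. Exactly two outcomes of these coins make $P$
survive, one for each proper $2$-colouring of its vertices. So $P$ survives
with probability $2^{-1-\ell(P)}$, and convexity of $x\mapsto 2^{-x}$ gives
\[
\mathbb E X_i=\sum_{P\in\mc P_i}2^{-1-\ell(P)}
\ge|\mc P_i|\,2^{-1-1/\eps}\ge\eps n\,2^{-1-1/\eps}.
\]
Taking expectations in Lemma~\ref{lem:reach}, we obtain
$d\,\eps n\,2^{-1-1/\eps}\le|M|\le n$. Therefore
$n-|M|=d\le\eps^{-1}2^{1+1/\eps}$.
\end{proof}

\section{Conclusion}

The shortest earlier route that we know to a constant number of missed
colours is that of~\cite{cps}. It has two stages: an analysis of a hierarchy
of `switchable' vertices, each the end of many almost disjoint rainbow paths,
leaves at most $20n^{7/8}$ colours unused, and a sampling argument with a
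concentration inequality then accommodates those colours. The proof above
keeps one path to each reachable vertex and computes one expectation. On the
other hand, it does not recover the polynomial error terms of~\cite{cps}, as
Theorem~\ref{thm:main} says nothing when $\eps\le 1/\log_2 n$.

Like the proof in~\cite{ky}, ours yields a deterministic polynomial-time
algorithm. If a rainbow matching $M$ misses more than
$\eps^{-1}2^{1+1/\eps}$ colours, then the method of conditional expectations
finds a split with $\sum_i X_i>|M|$. We obtain $R_i$ from $R_{i-1}$ by adding
the heads of the edges of colour $i$ that leave $R_{i-1}$, together with
their partners in $M$. By the proof of Lemma~\ref{lem:reach}, this search
reaches $B\cap V_0$, and the resulting route enlarges $M$.

The exponential dependence on $1/\eps$ comes entirely from the paths lost in
the split. A conjecture of Aharoni, Berger, Chudnovsky and
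Zerbib~\cite{abcz} on rainbow augmenting paths would give
$\sum_i|\mc P_i|\le 2|M|$ with no splitting, and hence $d\le 2/\eps$. Our
argument proves the weighted version
$\sum_i\sum_{P\in\mc P_i}2^{-\ell(P)}\le 2|M|$ of this inequality, and it
would be interesting to know whether the weights can be removed.

\end{document}
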